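\documentclass[10pt]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemmax}[thmx]{Lemma}

\begin{document}

\title[Semigroups of composition operators on $H^\infty$]{Semigroups of composition operators on $H^\infty$ and the disk algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the semigroups of analytic self-maps of the disk whose maximal subspace of strong continuity in $H^\infty$ is the disk algebra. They are those whose Koenigs function is continuous on the closed disk. Equivalently, the Denjoy--Wolff point is interior and a measure attached to the generator has a continuous logarithmic potential. For every other semigroup the maximal subspace contains a copy of $\ell_\infty$. We also identify the boundary points at which functions of this subspace can be discontinuous, and we compute the essential norm of the resolvent. Finally, we solve the same problem in the unit ball of $\mathbb C^d$ for Lipschitz generators.
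\end{abstract}
\maketitle

\section{Introduction}

A family $(\varphi_t)_{t\ge0}$ of analytic self-maps of the unit disk $\D$ is called a {\sl semigroup} when
\begin{enumerate}[1.]
\item $\varphi_0(z)=z$ for $z\in\D$,
\item $\varphi_s\circ\varphi_t=\varphi_{s+t}$ for $s,t\ge0$,
\item the map $(t,z)\mapsto\varphi_t(z)$ is continuous.
\end{enumerate}
Suppose that the operators $C_tf=f\circ\varphi_t$ are bounded on a Banach space $X$ of analytic functions. The {\sl maximal subspace of strong continuity} is
$$[\varphi_t,X]=\{f\in X:\ \lim_{t\to0^+}\|f\circ\varphi_t-f\|_X=0\}.$$

Sarason \cite{Sar} proved that $[\varphi_t,BMOA]=VMOA$ for the rotations $\varphi_t(z)=e^{it}z$. Blasco et al.\ \cite{BCDMS,BCDMPS} asked which semigroups can take the place of the rotations. For a general non-separable space $X$, the problem is to decide when $[\varphi_t,X]$ is just the closure of the polynomials. It was treated in \cite{BCHMP} for growth spaces with quasi-normal weights. Ar\'evalo, Contreras and Rodr\'iguez-Piazza \cite{ACR} solved it for the mixed norm spaces $H(p,\infty,\alpha)$, $\alpha>0$, and discovered a dichotomy: the maximal subspace is either the closure of the polynomials or contains $\ell_\infty$. Chalmoukis and Daskalogiannis \cite{CD} solved it for $BMOA$ and the Bloch space, and Chalmoukis and Moreno \cite{CM} recently did so for a scale that includes the $Q_s$ and Morrey spaces.

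None of these results covers the space $H^\infty$ of bounded analytic functions, where the closure of the polynomials is the disk algebra $A$. Anderson, Jovovic and Smith \cite{AJS} showed that
$$A\subseteq[\varphi_t,H^\infty]\subsetneq H^\infty$$
for every non-trivial semigroup. They proved that the first inclusion is an equality for rotations and dilations, and they gave two linear fractional semigroups for which it is strict. To our knowledge no characterization of the equality has been given. The purpose of this paper is to give one.

Let $h$ be the Koenigs function of the semigroup and $b$ its Denjoy--Wolff point. The generator determines a positive measure $\mu$ on the unit circle $\T$, see \eqref{herglotz}, and we put
$$K(\mu)=\lim_{\delta\to0^+}\ \sup_{\zeta\in\T}\int_{|\xi-\zeta|<\delta}\log\frac1{|\xi-\zeta|}\,d\mu(\xi).$$
Our main result, Theorem \ref{main} in Section 5, states that
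$$[\varphi_t,H^\infty]=A\iff h\in A\iff b\in\D\ \text{ and }\ K(\mu)=0,$$
and that in all other cases $[\varphi_t,H^\infty]$ contains $\ell_\infty$. This condition is strictly stronger than the one for $BMOA$ (Corollary \ref{bmoa}).

The theorem has a local form and a quantitative form. In Section 4 we prove that every function in $[\varphi_t,H^\infty]$ has a limit at a given point $\zeta\in\T$ if and only if $h$ has a finite limit at $\zeta$. In Section 5 we compute the essential norm of the resolvent $R_\lambda$ on $H^\infty$. For $b=0$ and $\lambda>0$ it is
$$\|R_\lambda\|_e=\frac{1-e^{-2\lambda K(\mu)}}{\lambda}.$$
In Section 6 we turn to the unit ball of $\mathbb C^d$, where the obstruction is an orbit running along the sphere in complex tangential directions. There, and only there, we assume regularity of the generator.

The idea we use comes from \cite{ACR}. In that paper $\ell_\infty$ is embedded in the maximal subspace by summing blocks that live at widely separated scales, so that a single block dominates at each scale, and applying an integral operator $T_\gamma f=\int_0^zf\gamma'$ attached to the semigroup. Two changes are needed for $H^\infty$. First, $T_\gamma$ may be unbounded on $H^\infty$, so the known criteria for univalent symbols \cite{SSV,ELPSW} do not by themselves decide the problem. We average along the orbits instead. Second, equality can fail even when $\gamma$ is in the little Bloch space, and then no block confined to one scale detects the failure. Our blocks, built in Section 3, are close to $1$ on a whole piece of orbit, however many scales it crosses. Their factors are modelled on the functions $n/(n+\psi)$ of \cite{ACR}. Constructions of this kind with peak functions are also classical in the theory of the disk algebra \cite{Pel}.

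Throughout the paper semigroups are non-trivial, $\|\cdot\|$ is the supremum norm or the corresponding operator norm, and $C$ denotes a positive constant that may change from line to line.

\section{Background on semigroups and their generators}

The following facts can be found in \cite{BP} and \cite{BCD}.
\begin{itemize}
\item There is an analytic function $G$, the {\sl generator}, with $\partial_t\varphi_t=G\circ\varphi_t$.
\item The generators are exactly the functions
$$G(z)=(\overline bz-1)(z-b)P(z),$$
where $b\in\overline\D$, $\re P\ge0$ and $P\not\equiv0$. If $b\in\T$, then $\varphi_t(0)\to b$ as $t\to\infty$.
\item There is a univalent function $h$, the {\sl Koenigs function}, with the following properties. If $b\in\D$, then $h(b)=0$, $h\circ\varphi_t=e^{G'(b)t}h$ and $Gh'=G'(b)h$. If $b\in\T$, then $h\circ\varphi_t=h+t$ and $Gh'=1$.
\end{itemize}
The function $P$ has no zeros, and $\re(1/P)\ge0$. By the Herglotz formula there are a real number $\beta$ and a finite positive measure $\mu$ on $\T$ such that
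\begin{equation}\label{herglotz}
\frac1{P(z)}=i\beta+\int_\T\frac{\x i+z}{\xi-z}\,d\mu(\xi).
\end{equation}
We denote the logarithmic potential of $\mu$ by
$$U(z)=\int_\T\log\frac1{|\xi-z|}\,d\mu(\xi),\qquad z\in\overline\D.$$

Write $\Gamma f=Gf'$ and $\cD=\{f\in H^\infty:\Gamma f\in H^\infty\}$. The semigroup law gives $\partial_t(f\circ\varphi_t)=(\Gamma f)\circ\varphi_t=\Gamma(f\circ\varphi_t)$. Hence, for $f\in\cD$,
\begin{equation}\label{flow}
\|f\circ\varphi_t-f\|\le t\|\Gamma f\|\qquad\text{and}\qquad\|\Gamma(f\circ\varphi_t)\|\le\|\Gamma f\|.
\end{equation}
For $T>0$ and $\lambda>0$ we define the {\sl average} and the {\sl resolvent} by
$$S_Tf(z)=\frac1T\int_0^Tf(\varphi_t(z))\,dt,\qquad R_\lambda f(z)=\int_0^\infty e^{-\lambda t}f(\varphi_t(z))\,dt.$$
Both operators map $H^\infty$ into $\cD$, because
\begin{equation}\label{range}
\Gamma S_Tf=\frac{f\circ\varphi_T-f}{T},\qquad\Gamma R_\lambda f=\lambda R_\lambda f-f.
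\end{equation}
Moreover, $\|S_Tf-f\|\le\sup_{t\le T}\|f\circ\varphi_t-f\|$. Together with \eqref{flow}, this gives the following case of \cite[Theorem 1]{BCDMPS}.

\begin{thmx}\label{closure}
The space $[\varphi_t,H^\infty]$ is the closure of $\cD$ in $H^\infty$.
\end{thmx}

The next result is due to Gumenyuk \cite[Proposition 3.2]{Gum}; see also \cite{AJS}.

\begin{thmx}\label{uniform}
Every semigroup satisfies $\|\varphi_t-\varphi_0\|\to0$ as $t\to0^+$. Consequently $A\subseteq[\varphi_t,H^\infty]$.
\end{thmx}

As in \cite{Gum} and \cite{AJS}, we will use that univalent functions have no Koebe arcs \cite[Lemma 9.3 and Corollary 9.1]{Pom1}.

\begin{lemmax}\label{koebe}
If $h$ is univalent in $\D$ and $\sigma_n\subset\D$ are Jordan arcs with $\min_{\sigma_n}|h|\to\infty$, then $\diam\sigma_n\to0$.
\end{lemmax}

We also need the local form of a lemma of Hardy and Littlewood, which holds in the ball of any dimension.

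\begin{lemmax}\label{HL}
If $|\nabla f(z)|\le M(1-|z|)^{-1/2}$ for the points $z$ of the ball in a neighborhood of a boundary point, then $|f(z)-f(w)|\le CM|z-w|^{1/2}$ in a smaller neighborhood. Neither $C$ nor the smaller neighborhood depends on $f$.
\end{lemmax}

\section{Integral operators and copies of $\ell_\infty$}

We begin with the blocks.

\begin{lemma}\label{blocks}
Let $\psi\in A$ satisfy $\re\psi>0$ in $\D$, and let $K_n$ be non-empty compact subsets of $\D$ with $\max_{K_n}|\psi|\to0$. Let $\eta>0$. After passing to a subsequence of $(K_n)$, there are functions $f_n\in A$ such that:
\begin{itemize}
\item[(a)] $|f_n|\le1$ and $\re f_n\ge0$ in $\D$;
\item[(b)] $\sum_n|f_n|\le1+\eta$ in $\D$;
\item[(c)] for every $l$ we have $|1-f_l|\le\eta$ and $\sum_{n\ne l}|f_n|\le\eta$ on $K_l$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $q>1$ with $2/(q-1)\le\eta$. Let $m_n>0$ and $M_n$ be the minimum and the maximum of $|\psi|$ on $K_n$. We pass to a subsequence with $M_{n+1}\le q^{-4}m_n$ and define
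$$r_n=qM_n,\qquad\rho_n=\frac{m_n}q,\qquad f_n=\frac{r_n}{r_n+\psi}\cdot\frac{\psi}{\rho_n+\psi}.$$
The function
$$\frac1{f_n}=1+\frac{\rho_n}{r_n}+\frac{\psi}{r_n}+\frac{\rho_n}{\psi}$$
has real part at least $1$, and (a) follows. Since $|r+\psi|\ge\max\{r,|\psi|\}$ for $r>0$, we also have
\begin{equation}\label{size}
|f_n|\le\min\Big\{\frac{r_n}{|\psi|},\frac{|\psi|}{\rho_n}\Big\},\qquad|1-f_n|\le\frac{|\psi|}{r_n}+\frac{\rho_n}{|\psi|}.
\end{equation}

Put $\theta_1=\infty$ and $\theta_n=qr_n$ for $n\ge2$. Then $q\theta_{n+1}\le\rho_n\le\theta_n$ for all $n$. Given $z\in\D$, let $l$ be the index with $\theta_{l+1}<|\psi(z)|\le\theta_l$. By \eqref{size},
$$|f_n(z)|\le\frac{\theta_n}{q\theta_{l+1}}\le q^{l-n}\quad(n>l),\qquad|f_n(z)|\le\frac{\theta_l}{q\theta_{n+1}}\le q^{n-l}\quad(n<l).$$
Therefore $\sum_{n\ne l}|f_n(z)|\le2/(q-1)\le\eta$, which proves (b). If $z\in K_l$, then $\theta_{l+1}<m_l\le|\psi(z)|\le M_l<\theta_l$, so the index attached to $z$ is $l$. The second inequality in \eqref{size} gives $|1-f_l(z)|\le2/q\le\eta$, and (c) follows.
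\end{proof}

For an operator $R$ on $H^\infty$, we denote by $\|R\|_e$ its distance to the compact operators and by $\|R\|_w$ its distance to the weakly compact operators. Clearly $\|R\|_w\le\|R\|_e$. The next theorem is the counterpart for $H^\infty$ of the embedding theorem in \cite[Section 5]{ACR}.

\begin{thm}\label{copy}
Let $\psi\in A$ satisfy $\re\psi>0$ in $\D$. Suppose that there are $T>0$ and points $z_n\in\D$ such that
$$\lim_{n\to\infty}\ \max_{0\le t\le T}|\psi(\varphi_t(z_n))|=0.$$
\begin{itemize}
\item[(a)] Let $0<\eta<1/2$. After passing to a subsequence of $(z_n)$, there is a linear map $\Phi:\ell_\infty\to\cD$ such that, for all ${\bf a}=(a_n)\in\ell_\infty$ and all $l$,
$$\|\Phi{\bf a}\|\le(1+\eta)\|{\bf a}\|,\qquad|\Phi{\bf a}(z_l)-a_l|\le2\eta\|{\bf a}\|.$$
In particular, $\Phi$ is an isomorphism of $\ell_\infty$ onto a subspace of $[\varphi_t,H^\infty]$.
\item[(b)] For every $\lambda>0$ we have $\|R_\lambda\|_w\ge\int_0^Te^{-\lambda t}\,dt$.
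\end{itemize}
\end{thm}

\begin{proof}
Apply Lemma \ref{blocks} to the sets $K_n=\{\varphi_t(z_n):0\le t\le T\}$. For ${\bf a}\in\ell_\infty$ the series $F=\sum_na_nf_n$ converges pointwise, with partial sums bounded by $(1+\eta)\|{\bf a}\|$. Hence $F\in H^\infty$, and $\Phi{\bf a}=S_TF$ belongs to $\cD$ and has norm at most $(1+\eta)\|{\bf a}\|$. On $K_l$ we have $|F-a_l|\le2\eta\|{\bf a}\|$, and $S_TF(z_l)$ is an average of values of $F$ on $K_l$. This proves the second inequality in (a), and with it $\|\Phi{\bf a}\|\ge(1-2\eta)\|{\bf a}\|$.

By Lemma \ref{blocks}(b), the series $\sum f_n$ is weakly unconditionally Cauchy in $H^\infty$. If $W$ is weakly compact, the Orlicz--Pettis theorem shows that $\sum Wf_n$ converges, so $\|Wf_n\|\to0$. On the other hand, $\re f_n\ge0$ in $\D$ and $\re f_n\ge1-\eta$ on $K_n$. Since $\|f_n\|\le1$, we obtain
$$\|R_\lambda-W\|\ge\limsup_{n\to\infty}\re R_\lambda f_n(z_n)\ge(1-\eta)\int_0^Te^{-\lambda t}\,dt.$$
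Letting $\eta\to0$ gives (b).
\end{proof}

For the opposite estimate we will use the identity
$$R_\lambda f-e^{-\lambda s}C_sR_\lambda f=\int_0^se^{-\lambda t}f\circ\varphi_t\,dt.$$
It shows that
\begin{equation}\label{upper}
\|R_\lambda\|_e\le\int_0^se^{-\lambda t}\,dt\qquad\text{whenever $C_sR_\lambda$ is compact.}
\end{equation}

\section{Semigroups of composition operators near a boundary point}

For $\zeta\in\T$ and $0<r<1$, put
$$V_r=V_r(\zeta)=\{z\in\D:|z-\zeta|<r\},\qquad J_r=J_r(\zeta)=\{z\in\D:|z-\zeta|=r\}.$$
The {\sl oscillation} at $\zeta$ of a function $u$ defined in some $V_r$ is
$$\osc_\zeta u=\lim_{r\to0^+}\diam u(V_r)\in[0,\infty].$$
It vanishes exactly when $u$ has a finite limit at $\zeta$.

Theorem \ref{copy} suggests measuring how long an orbit can remain close to $\zeta$. We define the {\sl sojourn time} $\tau(\zeta)\in[0,\infty]$ as the supremum of the numbers $T\ge0$ with the following property: for every $r$ there is $z\in\D$ such that $\varphi_t(z)\in V_r$ for all $t\in[0,T]$.

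For small $r$ the convex set $V_r$ contains no zero of $G$, so $1/G$ has a primitive $\kappa$ there. As long as an orbit stays in this set,
\begin{equation}\label{kappa}
\kappa(\varphi_t(z))=\kappa(z)+t.
\end{equation}

\begin{thm}\label{local}
Let $\zeta\in\T$. Then $\tau(\zeta)=\osc_\zeta\kappa$. If $\zeta=b$ this number is infinite, and otherwise
\begin{equation}\label{potential}
\tau(\zeta)=\frac{2}{|\zeta-b|^2}\,\osc_\zeta U.
\end{equation}
Moreover, the following are equivalent:
\begin{itemize}
\item[(a)] every $f\in[\varphi_t,H^\infty]$ has a limit at $\zeta$;
\item[(b)] $\tau(\zeta)=0$;
\item[(c)] $h$ has a finite limit at $\zeta$.
\end{itemize}
\end{thm}

The proof requires short crosscuts that all nearby orbits must meet. We find them with the length-area argument behind Wolff's lemma \cite[Section 2.2]{Pom2}. Related results on the prime ends of $h(\D)$ and the boundary limits of $h$ appear in \cite{CoDi} and \cite{Gum}.

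\begin{lemma}\label{cut}
Let $\tau(\zeta)<T<\infty$ and $\varepsilon>0$. There are arbitrarily small $r>0$ such that
$$\int_{J_r}\frac{|dz|}{|G(z)|}<\varepsilon$$
and such that the orbit of every $z\in V_r$ reaches $J_r$ at a time $t\le T$.
\end{lemma}

\begin{proof}
Since $T>\tau(\zeta)$, there is $r_0$ such that no orbit stays in $V_{r_0}$ throughout the time interval $[0,T]$. So the assertion on orbits holds for all $r\le r_0$.

We claim that $h$ is bounded near $\zeta$. If not, there are $z_n\to\zeta$ with $h(z_n)\to\infty$. By the functional equation for $h$, it then tends to infinity uniformly on the curves $\{\varphi_t(z_n):0\le t\le T\}$. These curves leave $V_{r_0}$, so for large $n$ they contain Jordan arcs of diameter at least $r_0/2$. This contradicts Lemma \ref{koebe}.

Choose $r_1\le r_0$ such that $h$ is bounded in $V_{r_1}$ and, if $b\in\D$, such that $b\notin\overline{V_{r_1}}$. In the latter case $|h|$ is bounded away from zero in $V_{r_1}$, by univalence. In both cases $1/|G|\le C|h'|$ in $V_{r_1}$. Put $\ell(r)=\int_{J_r}|dz|/|G(z)|$. The length of $J_r$ is at most $\pi r$, so the Cauchy--Schwarz inequality yields
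$$\int_0^{r_1}\frac{\ell(r)^2}{r}\,dr\le\pi\iint_{V_{r_1}}\frac{dx\,dy}{|G|^2}\le C\,\mathrm{Area}\,h(V_{r_1})<\infty.$$
Hence $\liminf_{r\to0}\ell(r)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
By \eqref{kappa}, we have $\tau(\zeta)\le\osc_\zeta\re\kappa\le\osc_\zeta\kappa$.

Suppose now that $\tau(\zeta)<T<\infty$ and $\varepsilon>0$, and take a small $r$ as in Lemma \ref{cut}. Given $z_1,z_2\in V_r$, let $t_j\in[0,T]$ be the first time at which the orbit of $z_j$ meets $J_r$, and put $w_j=\varphi_{t_j}(z_j)$. Integration along the arc $J_r$ gives
$$|\kappa(w_1)-\kappa(w_2)|\le\varepsilon,\qquad|f(w_1)-f(w_2)|\le\varepsilon\|\Gamma f\|\quad(f\in\cD).$$
By \eqref{kappa} and \eqref{flow} it follows that
$$|\kappa(z_1)-\kappa(z_2)|\le T+\varepsilon,\qquad|f(z_1)-f(z_2)|\le(2T+\varepsilon)\|\Gamma f\|.$$
Let $\varepsilon\to0$ and $T\to\tau(\zeta)$. We conclude that in all cases
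\begin{equation}\label{equal}
\tau(\zeta)=\osc_\zeta\re\kappa=\osc_\zeta\kappa,
\end{equation}
and that, when $\tau(\zeta)<\infty$,
\begin{equation}\label{oscf}
\osc_\zeta f\le2\tau(\zeta)\|\Gamma f\|,\qquad f\in\cD.
\end{equation}

By \eqref{oscf} and Theorem \ref{closure}, (b) implies (a). Conversely, let $0<T<\tau(\zeta)$. There are points $z_n\to\zeta$ that satisfy the hypothesis of Theorem \ref{copy} with $\psi(z)=1-\overline\zeta z$. Take $\eta=1/4$ and $a_n=(-1)^n$. The function $\Phi{\bf a}\in[\varphi_t,H^\infty]$ satisfies $|\Phi{\bf a}(z_n)-(-1)^n|\le1/2$, so it has no limit at $\zeta$. Thus (a) implies (b).

By \eqref{equal}, condition (b) means that $\kappa$ has a finite limit at $\zeta$. If $b\in\T$, then $\kappa-h$ is constant. If $b\in\D$, then up to an additive constant $G'(b)\kappa$ is a continuous logarithm of $h$ in the connected sets $V_r$, where $h$ stays away from zero. Since $G'(b)\ne0$ in that case, (b) and (c) are always equivalent.

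If $\zeta=b$, the orbit of the origin converges to $\zeta$, so $\tau(\zeta)=\infty$. It remains to prove \eqref{potential} for $\zeta\ne b$. Put
$$L(z)=\int_\T\log\frac1{1-\overline\xi z}\,d\mu(\xi),\qquad a(z)=\frac{z}{(\overline bz-1)(z-b)}.$$
Then $\re L=U$ and $\im L$ is bounded. The function $a$ is analytic near $\zeta$, and $a(\zeta)=-|\zeta-b|^{-2}$. Formula \eqref{herglotz} says that $1/P=1/P(0)+2zL'$. Therefore, near $\zeta$,
$$(\kappa-2aL)'=\frac{a}{zP(0)}-2a'L=O\Big(\log\frac{e}{1-|z|}\Big).$$
By Lemma \ref{HL}, the function $\kappa-2aL$ has a finite limit at $\zeta$. If $U$ is unbounded in every $V_r$, then so is $\kappa$, and both sides of \eqref{potential} are infinite. Otherwise $L$ is bounded near $\zeta$, and $\re\kappa-2a(\zeta)U$ has a finite limit at $\zeta$. Now \eqref{potential} follows from \eqref{equal}.
\end{proof}

\section{Semigroups of composition operators on $H^\infty$ and $A$}

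The global results depend on the single number
$$\tau^*=\sup_{\zeta\in\T}\tau(\zeta)\in[0,\infty].$$
First we show that it determines the essential norm of the resolvent.

\begin{thm}\label{essential}
For every semigroup and every $\lambda>0$,
$$\|R_\lambda\|_e=\|R_\lambda\|_w=\int_0^{\tau^*}e^{-\lambda t}\,dt.$$
\end{thm}

\begin{proof}
If $0<T<\tau(\zeta)$, then Theorem \ref{copy}(b) applies with $\psi(z)=1-\overline\zeta z$. This gives the lower bound. If $\tau^*=\infty$, the upper bound is just $\|R_\lambda\|\le1/\lambda$. By \eqref{upper}, it remains to show that $C_sR_\lambda$ is compact when $\tau^*<s<\infty$.

Let $\varepsilon>0$. Apply Lemma \ref{cut} with $T=s$ at every point of $\T$. By compactness we get finitely many sets $V^j=V_{r_j}(\zeta_j)$ such that $K_0=\D\setminus\bigcup_jV^j$ is compact. Choose a point $p_j$ on each crosscut $J^j=J_{r_j}(\zeta_j)$. Let $K\subset\D$ be the compact set swept out by the orbits of $K_0$ and of the points $p_j$ during the time interval $[0,s]$. We claim that
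\begin{equation}\label{compact}
\|f\circ\varphi_s\|\le\max_K|f|+\varepsilon\|\Gamma f\|,\qquad f\in\cD.
\end{equation}
If $z\in K_0$, then $\varphi_s(z)\in K$. If $z\in V^j$, take $t\le s$ with $w=\varphi_t(z)\in J^j$ and put $g=f\circ\varphi_{s-t}$. By \eqref{flow} we have $|g'|\le\|\Gamma f\|/|G|$. Integrating along $J^j$,
$$|f(\varphi_s(z))|=|g(w)|\le|g(p_j)|+\varepsilon\|\Gamma f\|\le\max_K|f|+\varepsilon\|\Gamma f\|.$$
This proves \eqref{compact}.

Now let $(u_n)$ be a sequence in the unit ball of $H^\infty$. By Montel's theorem we may assume that $(R_\lambda u_n)$ converges uniformly on compact sets. By \eqref{range}, $\|\Gamma R_\lambda u_n\|\le2$. Applying \eqref{compact} to $R_\lambda(u_n-u_m)$, we get
$$\limsup_{n,m\to\infty}\|C_sR_\lambda u_n-C_sR_\lambda u_m\|\le4\varepsilon$$
for every $\varepsilon>0$. So $(C_sR_\lambda u_n)$ converges in norm.
\end{proof}

Next we express $\tau^*$ through the measure $\mu$. The following lemma is a quantitative form of the classical criterion for the continuity of a potential.

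\begin{lemma}\label{kato}
We have $\sup_{\zeta\in\T}\osc_\zeta U=K(\mu)$. In particular, $\tau^*=2K(\mu)$ when $b=0$.
\end{lemma}

\begin{proof}
For $0<\delta<1$ and $\zeta\in\T$, put
$$k_\delta(\zeta)=\int_{|\xi-\zeta|<\delta}\log\frac1{|\xi-\zeta|}\,d\mu(\xi).$$
The quantity $|\xi-r\zeta|^2/r=(1-r)^2/r+|\xi-\zeta|^2$ decreases as $r$ increases to $1$. By monotone convergence, $U(r\zeta)\to U(\zeta)$ for every $\zeta\in\T$. So if $U$ is infinite at some point of $\T$, both sides of the identity are infinite.

Assume then that $U$ is finite on $\T$; in particular, $\mu$ has no atoms. For a function $u$ on $\T$, let
$$u^*(\zeta)=\lim_{r\to0^+}\sup\{u(\xi):\xi\in\T,\ |\xi-\zeta|<r\}.$$
The potential $U$ is lower semicontinuous on $\overline\D$, it has the radial limits found above, and in $\D$ it is the Poisson integral of $U|_\T$. Hence its lower and upper limits at $\zeta$ from within $\D$ are $U(\zeta)$ and $U^*(\zeta)$. As $\mu$ has no atoms, $U-k_\delta$ is continuous on $\T$. Therefore
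$$\osc_\zeta U=U^*(\zeta)-U(\zeta)=k_\delta^*(\zeta)-k_\delta(\zeta).$$
Since $k_\delta(\zeta)\to0$ as $\delta\to0$, we obtain $\osc_\zeta U=\inf_\delta k^*_\delta(\zeta)$. The functions $k_\delta^*$ are upper semicontinuous on the compact set $\T$ and decrease as $\delta$ decreases. Thus
$$\sup_\zeta\inf_\delta k_\delta^*(\zeta)=\inf_\delta\sup_\zeta k_\delta^*(\zeta)=\inf_\delta\sup_\zeta k_\delta(\zeta)=K(\mu).$$
The last assertion follows from \eqref{potential}.
\end{proof}

We can now solve the problem stated in the introduction.

\begin{thm}\label{main}
For a semigroup $(\varphi_t)$ the following are equivalent:
\begin{itemize}
\item[(a)] $[\varphi_t,H^\infty]=A$;
\item[(b)] $[\varphi_t,H^\infty]$ has no subspace isomorphic to $\ell_\infty$;
\item[(c)] $R_\lambda$ is compact on $H^\infty$ for some, or for every, $\lambda>0$;
\item[(d)] $h\in A$;
\item[(e)] $b\in\D$ and $h(\D)$ is a bounded domain with locally connected boundary;
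\item[(f)] $b\in\D$ and $K(\mu)=0$;
\item[(g)] $\varphi_t\in A$ for every $t$, and no point of $\T$ is fixed by all the maps $\varphi_t$.
\end{itemize}
\end{thm}

\begin{proof}
We show that each condition is equivalent to $\tau^*=0$. Recall that an analytic function belongs to $A$ if and only if it has a finite limit at every point of $\T$.

If $\tau^*=0$, then Theorems \ref{local} and \ref{uniform} give (a), and (a) implies (b) because $A$ is separable. If $\tau(\zeta)>0$ for some $\zeta$, then (b) fails by Theorem \ref{copy}(a) with $\psi(z)=1-\overline\zeta z$.

Condition (c) is equivalent to $\tau^*=0$ by Theorem \ref{essential}, and so is (d), by Theorem \ref{local}. Since $h$ is unbounded when $b\in\T$, the equivalence of (d) and (e) is Carath\'eodory's continuity theorem \cite[Theorem 2.1]{Pom2}. For (f) we use that $\tau(b)=\infty$ when $b\in\T$, together with \eqref{potential} and Lemma \ref{kato}.

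It remains to treat (g). By Theorem \ref{uniform},
$$\|\varphi_{t+u}-\varphi_t\|=\|(\varphi_u-\varphi_0)\circ\varphi_t\|\le\|\varphi_u-\varphi_0\|\to0\qquad\text{as }u\to0^+.$$
So every map of the semigroup lies in $[\varphi_t,H^\infty]$, and if $\tau^*=0$ all of them belong to $A$, by (a). Suppose now that all $\varphi_t$ belong to $A$. The same estimate shows that $(t,z)\mapsto\varphi_t(z)$ is continuous on $[0,\infty)\times\overline\D$. Hence $\tau(\zeta)>0$ if and only if $\varphi_t(\zeta)=\zeta$ for all small $t$, that is, for all $t$. So (g) is equivalent to $\tau^*=0$.
\end{proof}

Let us compare this with the result for $BMOA$. Chalmoukis and Daskalogiannis \cite{CD} proved that $[\varphi_t,BMOA]=VMOA$ if and only if $b\in\D$ and
\begin{equation}\label{logbloch}
\lim_{|z|\to1}\frac{1-|z|}{|G(z)|}\log\frac1{1-|z|}=0.
\end{equation}
The criterion of \cite{ACR} for $H(p,\infty,\alpha)$ is the same without the logarithm.

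\begin{cor}\label{bmoa}
If $[\varphi_t,H^\infty]=A$, then $[\varphi_t,BMOA]=VMOA$. The converse is false.
\end{cor}

\begin{proof}
Let $b\in\D$ and $\omega(\delta)=\sup_{\zeta\in\T}\mu(\{\xi:|\xi-\zeta|<\delta\})$. For $z=(1-\delta)\zeta$ and $\xi\in\T$ we have $|\xi-z|\ge\max\{\delta,|\xi-\zeta|/2\}$. Splitting the integral in \eqref{herglotz} at $|\xi-\zeta|=\sqrt\delta$, we get
$$\frac{\delta}{|P(z)|}\le\delta|\beta|+2\omega(\sqrt\delta)+4\sqrt\delta\,\mu(\T).$$
So \eqref{logbloch} holds whenever $\omega(\delta)\log(1/\delta)\to0$. This is the case if $K(\mu)=0$, because $\omega(\delta)\log(1/\delta)\le\sup_\T k_\delta$.

To disprove the converse, take $b=0$, $\beta=0$ and
$$d\mu(e^{i\theta})=\frac{d\theta}{|\theta|\log^2(1/|\theta|)\log\log(1/|\theta|)},\qquad|\theta|<\theta_0,$$
where $\theta_0$ is so small that the density is positive and decreasing in $|\theta|$. Then $\omega(\delta)\log(1/\delta)\le C/\log\log(1/\delta)$ for small $\delta$, so \eqref{logbloch} holds. But $U(1)=\infty$, so $K(\mu)=\infty$.
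\end{proof}

In this example, as in those of \cite{AJS}, the Koenigs function is unbounded. The next corollary shows that boundedness of $h$ is not enough for equality.

\begin{cor}
For every $c\in(0,\infty)$ there is a semigroup with bounded Koenigs function and $\tau^*=2c$. For this semigroup, $[\varphi_t,H^\infty]$ contains $\ell_\infty$.
\end{cor}

\begin{proof}
For $n\ge1$, let $I_n\subset\T$ be the arc with midpoint $\exp(i2^{-n})$ and length $\exp(-4^n)$. Let $\mu_n$ be the uniform measure of mass $c4^{-n}$ on $I_n$. We take $b=0$, $\beta=0$ and $\mu=\sum_n\mu_n$. Evaluating $k_\delta$ at the midpoints gives $K(\mu)\ge c$.

For every $\zeta\in\T$,
$$\int\log^+\frac1{|\xi-\zeta|}\,d\mu_n(\xi)\le c+C4^{-n}.$$
The same integral is at most $Cn4^{-n}$ unless the distance from $\zeta$ to $I_n$ is less than $2^{-n}/10$, and this happens for at most one $n$. Any finite number of the measures $\mu_n$ can be removed without changing $K(\mu)$, since they have bounded densities. Hence $K(\mu)=c$, and $\tau^*=2c$ by Lemma \ref{kato}. By Theorem \ref{local}, $\kappa$ is bounded near each point of $\T$, and therefore so is $h$. The last assertion follows from Theorem \ref{main}.
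\end{proof}

\section{Semigroups of composition operators in the unit ball}

Let $\B$ be the unit ball of $\mathbb C^d$ and $A(\B)$ the ball algebra. Let $(\varphi_t)$ be a semigroup of holomorphic self-maps of $\B$ with generator $G:\B\to\mathbb C^d$, and put $\Gamma f=\sum_jG_j\,\partial f/\partial z_j$. The proofs of \eqref{flow}, \eqref{range}, Theorem \ref{closure} and the results of Section 3 make no use of the dimension, so these statements hold with $\B$ in place of $\D$.

In this section we assume that $G$ is Lipschitz. By Gronwall's inequality, $(t,z)\mapsto\varphi_t(z)$ then extends continuously to $[0,\infty)\times\overline\B$, and it satisfies $\partial_t\varphi_t=G\circ\varphi_t$ there. Since $|\varphi_t(z)-z|\le Ct$, we have $A(\B)\subseteq[\varphi_t,H^\infty(\B)]$. Put
$$Z=\{\zeta\in\partial\B:\langle G(\zeta),\zeta\rangle=0\}.$$
We now let $\tau^*$ be the supremum of the numbers $T\ge0$ for which some orbit stays in $Z$ throughout $[0,T]$, with $\tau^*=0$ if $Z$ is empty.

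We need the following result on peak sets \cite[Theorem 10.5.4]{Rud}.

\begin{thmx}\label{peak}
Let $I$ be an open interval and $\sigma:I\to\partial\B$ a $C^1$ curve with $\sigma'\ne0$ and $\langle\sigma',\sigma\rangle=0$. For every compact $I_0\subset I$ there is $p\in A(\B)$ such that $p=1$ on $\sigma(I_0)$ and $|p|<1$ on $\overline\B\setminus\sigma(I_0)$.
\end{thmx}

\begin{thm}\label{ball}
Suppose that $G$ is Lipschitz. If $\tau^*=0$, then $[\varphi_t,H^\infty(\B)]=A(\B)$. If $\tau^*>0$, then $[\varphi_t,H^\infty(\B)]$ contains a copy of $\ell_\infty$. In both cases, for $\lambda>0$,
$$\|R_\lambda\|_e=\|R_\lambda\|_w=\int_0^{\tau^*}e^{-\lambda t}\,dt.$$
\end{thm}

\begin{proof}
Suppose that $\sigma(t)=\varphi_t(\zeta)\in Z$ for $0\le t\le T$, and let $0<\varepsilon<T/2$. Since $G$ is Lipschitz, either $\sigma$ is constant or $\sigma'$ never vanishes. So $\sigma([\varepsilon,T-\varepsilon])$ has a peak function $p$: in the first case take $p(z)=(1+\langle z,\zeta\rangle)/2$, and in the second use Theorem \ref{peak}. Put $\psi=1-p$ and choose $z_n\in\B$ with $z_n\to\sigma(\varepsilon)$. Then $\psi(\varphi_t(z_n))\to0$ uniformly for $0\le t\le T-2\varepsilon$. Theorem \ref{copy} gives the copy of $\ell_\infty$ and, letting $\varepsilon\to0$, the lower bound for $\|R_\lambda\|_w$.

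For the remaining assertions, consider
$$\mathcal F=\{f\in\cD:\|f\|\le1,\ \|\Gamma f\|\le1\}.$$
By \eqref{flow}, this family is invariant under every $C_t$. We claim that it is equicontinuous at each point of $\overline\B\setminus Z$. At interior points this is clear, so let $\zeta\in\partial\B\setminus Z$ and $f\in\mathcal F$. If $v$ is a unit vector with $\langle v,z\rangle=0$, Cauchy's estimate in the disk $\{z+wv:|w|^2<1-|z|^2\}$ gives
$$|\partial_vf(z)|\le(1-|z|^2)^{-1/2}.$$
For $z$ near $\zeta$, the component of $G(z)$ along $z$ is bounded away from zero, and the component orthogonal to $z$ is bounded. Since $|\Gamma f|\le1$, the derivative of $f$ in the direction $z$ is also at most $C(1-|z|)^{-1/2}$. The claim follows from Lemma \ref{HL}.

Now let $\tau^*<s<\infty$ and $\zeta\in\overline\B$. There is $t\in[0,s]$ with $\varphi_t(\zeta)\notin Z$. We have $f\circ\varphi_s=(f\circ\varphi_{s-t})\circ\varphi_t$, and $\varphi_t$ is continuous on $\overline\B$. Hence $C_s\mathcal F$ is equicontinuous at $\zeta$. By the Arzel\`a--Ascoli theorem, $C_s\mathcal F$ is a relatively compact subset of $A(\B)$. By \eqref{range}, the operator $C_sR_\lambda$ is then compact, and \eqref{upper} gives the upper bound for $\|R_\lambda\|_e$. If $\tau^*=\infty$ this bound is trivial.

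Finally, if $\tau^*=0$, each $f\in\cD$ is the uniform limit, as $s\to0^+$, of the functions $f\circ\varphi_s\in A(\B)$. Theorem \ref{closure} completes the proof.
\end{proof}

For a unitary group $\varphi_t=e^{itH}$, with $H$ Hermitian, the set $Z=\{\zeta\in\partial\B:\langle H\zeta,\zeta\rangle=0\}$ is invariant under the group. This gives the analogue of Sarason's theorem for rotations of the ball.

\begin{cor}
We have $[e^{itH},H^\infty(\B)]=A(\B)$ if and only if $H$ is positive definite or negative definite.
\end{cor}

For example, the maximal subspace of the group $(e^{it}z_1,e^{-it}z_2)$ contains $\ell_\infty$, although these maps are continuous on $\overline\B$ and have no common fixed point on the sphere. So condition (g) of Theorem \ref{main} is sufficient only in dimension one.

\begin{thebibliography}{99}

\bibitem{AJS} A. Anderson, M. Jovovic and W. Smith, Composition semigroups on BMOA and $H^\infty$, \textit{J. Math. Anal. Appl.} \textbf{449} (2017), 843--852; arXiv:2606.28647.

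\bibitem{ACR} I. Ar\'evalo, M. D. Contreras and L. Rodr\'iguez-Piazza, Semigroups of composition operators and integral operators on mixed norm spaces, arXiv preprint, October 2016.

\bibitem{BCHMP} M. Basallote, M. D. Contreras, C. Hern\'andez-Mancera, M. J. Mart\'in and P. J. Pa\'ul, Volterra operators and semigroups in weighted Banach spaces of analytic functions, \textit{Collect. Math.} \textbf{65} (2014), 233--249.

\bibitem{BP} E. Berkson and H. Porta, Semigroups of analytic functions and composition operators, \textit{Michigan Math. J.} \textbf{25} (1978), 101--115.

\bibitem{BCDMPS} O. Blasco, M. D. Contreras, S. D\'iaz-Madrigal, J. Mart\'inez, M. Papadimitrakis and A. G. Siskakis, Semigroups of composition operators and integral operators in spaces of analytic functions, \textit{Ann. Acad. Sci. Fenn. Math.} \textbf{38} (2013), 67--89.

\bibitem{BCDMS} O. Blasco, M. D. Contreras, S. D\'iaz-Madrigal, J. Mart\'inez and A. G. Siskakis, Semigroups of composition operators in BMOA and the extension of a theorem of Sarason, \textit{Integral Equations Operator Theory} \textbf{61} (2008), 45--62.

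\bibitem{BCD} F. Bracci, M. D. Contreras and S. D\'iaz-Madrigal, \textit{Continuous Semigroups of Holomorphic Self-maps of the Unit Disc}, Springer, Cham, 2020.

\bibitem{CD} N. Chalmoukis and V. Daskalogiannis, Holomorphic semigroups and Sarason's characterization of vanishing mean oscillation, \textit{Rev. Mat. Iberoam.} \textbf{39} (2023), 321--340.

\bibitem{CM} N. Chalmoukis and \'A. M. Moreno, Maximal subspaces of strong continuity for composition semigroups, arXiv:2603.01996.

\bibitem{CoDi} M. D. Contreras and S. D\'iaz-Madrigal, Fractional iteration in the disk algebra: prime ends and composition operators, \textit{Rev. Mat. Iberoam.} \textbf{21} (2005), 911--928.

\bibitem{ELPSW} T. Eklund, M. Lindstr\"om, M. M. Pirasteh, A. H. Sanatpour and N. Wikman, Generalized Volterra operators mapping between Banach spaces of analytic functions, arXiv:1803.03008.

\bibitem{Gum} P. Gumenyuk, Angular and unrestricted limits of one-parameter semigroups in the unit disk, \textit{J. Math. Anal. Appl.} \textbf{417} (2014), 200--224.

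\bibitem{Pel} A. Pe{\l}czy\'nski, \textit{Banach Spaces of Analytic Functions and Absolutely Summing Operators}, CBMS Regional Conference Series in Mathematics \textbf{30}, Amer. Math. Soc., Providence, 1977.

\bibitem{Pom1} Ch. Pommerenke, \textit{Univalent Functions}, Vandenhoeck \& Ruprecht, G\"ottingen, 1975.

\bibitem{Pom2} Ch. Pommerenke, \textit{Boundary Behaviour of Conformal Maps}, Springer, Berlin, 1992.

\bibitem{Rud} W. Rudin, \textit{Function Theory in the Unit Ball of $\mathbb C^n$}, Springer, New York, 1980.

\bibitem{Sar} D. Sarason, Functions of vanishing mean oscillation, \textit{Trans. Amer. Math. Soc.} \textbf{207} (1975), 391--405.

\bibitem{SSV} W. Smith, D. M. Stolyarov and A. Volberg, Uniform approximation of Bloch functions and the boundedness of the integration operator on $H^\infty$, \textit{Adv. Math.} \textbf{314} (2017), 185--202.

\end{thebibliography}

\end{document}
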